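\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{Tr}
\title{Minimax Rates for Smooth Functionals of\\ Sparse Vectors and Low-Rank Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
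\maketitle

\begin{abstract}
Consider the estimation of a smooth real-valued function of a vector that is observed in white Gaussian noise. If the vector ranges over a ball, the minimax rate is known for every degree of smoothness. If it has only $S$ nonzero entries out of $N$, rates have been known for special functionals only. These rates change their form at $S\approx\sqrt N$.

We determine the minimax rate for the whole class of functionals that have H\"older smoothness $\alpha>1$ at sparse points and in sparse directions. The result holds for all $N$, $S$ and noise levels, and it is sharp up to factors that depend on $\alpha$ alone. The elbow at $\sqrt N$ turns out to be the first of a sequence. For every integer $j<\alpha$, the forms of degree $j$ contribute a term to the rate, with an elbow at $S\approx N^{j/(j+1)}$. We solve the same problem for $D\times D$ matrices of low rank, where the elbows are at the ranks $D^{(j-1)/(j+1)}$.

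For the smaller class of functionals that are smooth in all directions, we prove that cubic forms of a sparse vector can be polynomially harder to estimate than every quadratic functional. Our bounds for this smaller class do not match in all regimes.

The estimators and the lower bounds are both derived from the reproducing kernel of the Gaussian likelihood ratios.
\end{abstract}

\section{Introduction}

A vector is \emph{sparse} if most of its entries are zero, and a matrix has \emph{low rank} if most of its singular values are zero. In many problems one does not need such a parameter $\x$ itself, but only a single number $g(\x)$, e.g., a total, an energy, or a measure of interaction between entries. This paper deals with the estimation of $g(\x)$ when the known function $g$ has no special structure other than smoothness.

For a given degree of smoothness, there are two basic questions:
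\begin{itemize}
\item Which accuracy can be guaranteed for every functional of this smoothness?
\item Which functionals are the hardest to estimate?
\end{itemize}
We answer both questions for functionals that are smooth along the directions in which a sparse or low-rank parameter can move. Accuracy is measured by the minimax root mean squared error (RMSE). The precise definitions are given in Section~\ref{sec:elements}.

\subsection{Functional Estimation in Gaussian Noise}

Let $\x\in\R^N$ be observed in white Gaussian noise of variance $\sigma^2$. If $\x$ ranges over the unit ball, the largest minimax RMSE among functionals of H\"older smoothness $\alpha$ is of the order
\begin{equation}\label{eq:dense}
\min\big\{1,\ \sigma+(\sigma\sqrt N)^{\alpha}\big\},
\end{equation}
as shown in \cite{KZ}. Thus, if $\sigma\sqrt N$ is polynomially small, enough smoothness always yields the parametric rate $\sigma$.

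An $S$-sparse vector can be estimated with error $\sigma\sqrt{S\log(eN/S)}$. However, one cannot simply substitute this quantity for $\sigma\sqrt N$ in \eqref{eq:dense}. Up to logarithms, the sum of the entries has risk $\sigma\min\{S,\sqrt N\}$, and the risk of the energy $\|\x\|^2$ contains the term $\sigma^2\min\{S,\sqrt N\}$ \cite{CCT17}. Hence the ambient dimension matters even for polynomials. The problem is to find what replaces \eqref{eq:dense}.

\subsection{Outline of the Paper}

Section~\ref{sec:elements} defines the two models and the classes of functionals. Section~\ref{sec:tools} collects the required facts about a reproducing kernel Hilbert space (RKHS) and about multilinear forms. In Section~\ref{sec:approach}, we derive upper and lower bounds that apply to both models. They are evaluated for sparse vectors in Section~\ref{sec:sparse} and for low-rank matrices in Section~\ref{sec:rank}.

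\subsection{Contribution and Related Work}

The study of general smooth functionals goes back to Ibragimov, Nemirovski and Khasminskii \cite{INK} and Nemirovski \cite{Nem}. They describe the parameter set by its Kolmogorov widths and ask when the parametric rate is attainable. Koltchinskii and Zhilova \cite{KZ} proved \eqref{eq:dense}, and other models and noise distributions are treated in \cite{KL,ZLZ}. By contrast, our parameter sets are nonconvex and have no good approximation by a single subspace of low dimension. Our results are of most interest when $\sigma\sqrt N\gg1$, where \eqref{eq:dense} gives no information.

Under sparsity, the closest work is that of Collier, Comminges and Tsybakov \cite{CCT17}, who found sharp nonasymptotic rates for the sum, the energy and the norm. Earlier results on linear and quadratic functionals are due to Cai and Low \cite{CL04,CL05}. Additive functionals $\sum_i h(x_i)$ are studied in \cite{CCT20,CC}, and a quadratic functional with unknown covariance in \cite{FWZ}. In \cite{CCT17,CCT20,CC,FWZ} the regimes are separated at $S\approx\sqrt N$. To our knowledge, the rate for a full H\"older class has not been determined in either of our models.

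Several of our tools are known. Expanding $g$ around a pilot estimate and estimating the Taylor terms without bias is the method of \cite{INK}, see also \cite{KL}. The variance formula for these terms comes from the RKHS theory of unbiased estimation \cite{Parzen,Jung}. Our choice of threshold extends that of \cite{CCT17}, and the lower bound based on bump functions follows \cite{Nem,KZ}. Restricted smoothness conditions are standard in sparse optimization \cite{ANW}.

The main new step is the construction of hard forms of arbitrary degree. We let the functional be random and correlated with the parameter, and we treat its coefficients as a second observation. The analysis borrows the planting argument for random constraint satisfaction problems \cite{AC} and the second moment method for spiked tensors \cite{MRZ}.

Our results are the following.
\begin{itemize}
\item Section~\ref{sec:lower}: We show that a prior whose independent draws have small overlap yields a hard polynomial of every degree (Theorem~\ref{thm:plant}).
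\item Section~\ref{sec:main}: We determine the minimax rate for sparse vectors, including all logarithmic factors (Theorem~\ref{thm:sparse}).
\item Section~\ref{sec:global}: We show that quadratic functionals do not determine the rate even if smoothness is required in all directions (Theorem~\ref{thm:global}). For this class, a gap between the upper and lower bounds remains when $\alpha>3$.
\item Section~\ref{sec:rank}: We determine the minimax rate for low-rank matrices (Theorem~\ref{thm:rank}).
\end{itemize}

\subsection{Notation}

We write $[N]\triangleq\{1,\dots,N\}$, and $\|\cdot\|$ is the Euclidean norm. Matrices of size $D\times D$ are identified with vectors of length $D^2$. For $\mathcal{I}\subseteq[N]$, the vector $\x_{\mathcal I}$ agrees with $\x$ on $\mathcal I$ and is zero elsewhere. For a $j$-linear form $T$, we set $T[\x]\triangleq T(\x,\dots,\x)$, and $\|T\|_F^2$ is the sum of the squares of its $N^j$ coefficients. The $j$th derivative $g^{(j)}(\x)$ is viewed as a symmetric $j$-linear form.

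Throughout, $\alpha>1$ is fixed and $k\triangleq\lceil\alpha\rceil-1$. The constants hidden in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $\alpha$ and on the degree $j$ or the moment order under consideration.

Finally, consider $S$ disjoint blocks of $L$ coordinates each. We denote by $\mathcal V_{S,L}$ the set of the $(2L)^S$ unit vectors that have one entry $\pm1/\sqrt S$ in each block and no other nonzero entry.

\section{Elements of Minimax Functional Estimation}\label{sec:elements}

The estimation problems are specified as follows.
\begin{itemize}
\item \textbf{Parameter set.} In the \emph{sparse model}, $\X_K$ is the set of vectors in $\R^N$ with at most $K$ nonzero entries, and $S\in[N]$. In the \emph{low-rank model}, $N=D^2$, the set $\X_K$ consists of the $D\times D$ matrices of rank at most $K$, and $S\in[D]$. We put $\X_\infty\triangleq\R^N$ and $\B_K\triangleq\{\x\in\X_K:\|\x\|\le1\}$. The unknown parameter lies in $\B_S$.
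\item \textbf{Observation.} We observe $\y=\x+\sigma\n$ with $\n\sim\mathcal N(\mathbf 0,\mathbf I)$. Both $\sigma>0$ and $S$ are known.
\item \textbf{Complexity.} In the sparse model, we set $\ell\triangleq\log(eN/S)$ and $Q\triangleq S\ell$. In the low-rank model, we set $Q\triangleq SD$. In both cases $1\le Q\le N$, and we define $\rho\triangleq\sigma\sqrt Q$.
\item \textbf{Risk.} The minimax RMSE of a functional $g$ is
\[
R(g)\triangleq\inf_{\hat g}\sup_{\x\in\B_S}\big(\E_{\x}\{(\hat g(\y)-g(\x))^2\}\big)^{1/2}.
\]
Randomized estimators are allowed. By Jensen's inequality, this does not change $R(g)$.
\end{itemize}

Two properties common to both models will be used. Linear combinations of two elements of $\X_S$ belong to $\X_{2S}$. Moreover, the difference of two elements of $\X_K$ is the sum of two \emph{orthogonal} elements of $\X_K$, as one sees by splitting the support or the singular value decomposition.

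\begin{definition}
For $K\in\{2S,\infty\}$ and a $j$-linear form $T$, let
\[
\|T\|_{(K)}\triangleq\max_{\bv_1,\dots,\bv_j\in\B_K}|T(\bv_1,\dots,\bv_j)|.
\]
The class $\G_K$ consists of all $g\in C^k(\R^N)$ such that, for all $\x,\x'\in\B_K$,
\[
\|g^{(j)}(\x)\|_{(K)}\le1\quad(j\in[k]),\qquad
\|g^{(k)}(\x)-g^{(k)}(\x')\|_{(K)}\le\|\x-\x'\|^{\alpha-k}.
\]
We call $\G_{2S}$ the restricted and $\G_\infty$ the global H\"older class, and we write $R_K\triangleq\sup_{g\in\G_K}R(g)$.
\end{definition}

Note that $\G_\infty\subseteq\G_{2S}$. The restricted class constrains $g$ only at the points and in the directions that arise when two admissible parameters are joined by a segment. It contains the normalized sum $\sum_i x_i/\sqrt{2S}$ in the sparse model and the normalized trace $\tr\{\x\}/\sqrt{2S}$ in the low-rank model. The gradients of these two functionals are not bounded independently of the dimension. Up to a constant factor, it also contains every smooth function of $\mathbf H\x$ if $\|\mathbf H\bv\|\lesssim1$ on $\B_{2S}$, as holds for a measurement matrix with the restricted isometry property.

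From now on we assume $\rho\le1$. This is no loss of generality. The constant estimator $g(\mathbf 0)$ shows that $R_K\le1$, the risk is nondecreasing in $\sigma$, and Theorem~\ref{thm:bump} gives $R_K\gtrsim1$ at $\rho=1$. Hence $R_K\asymp1$ whenever $\rho\ge1$.

\section{Mathematical Tools}\label{sec:tools}

\subsection{The RKHS of the Gaussian Model}

The density of $\mathcal N(\bu,\mathbf I)$ with respect to $\mathcal N(\mathbf 0,\mathbf I)$ is $\Lambda_{\bu}(\z)=\exp(\bu^T\z-\|\bu\|^2/2)$. These likelihood ratios satisfy
\begin{equation}\label{eq:kernel}
\E_{\mathbf 0}\{\Lambda_{\bu}\Lambda_{\bu'}\}=\exp(\bu^T\bu').
\end{equation}
Thus, the likelihood ratio of a mixture has second moment $\E\{\exp(\bu^T\bu')\}$, where $\bu,\bu'$ are independent draws from the prior. In the RKHS with kernel \eqref{eq:kernel}, the monomials are orthogonal and are the mean functions of the Hermite polynomials (cf.\ \cite[Ch.~5]{Jung}). We need the consequence stated in

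\begin{lemma}\label{lem:unb}
Let $P$ be a polynomial, and let $\z\sim\mathcal N(\bu,\mathbf I)$ and $\bz\sim\mathcal N(\mathbf 0,\mathbf I)$ be independent. Then $\hat P(\z)\triangleq\E\{P(\z+\mathrm i\bz)\mid\z\}$ has mean $P(\bu)$ and variance $\sum_{l\ge1}\|P^{(l)}(\bu)\|_F^2/l!$.
\end{lemma}
\begin{proof}
The Hermite polynomials satisfy $H_p(t)=\E\{(t+\mathrm i\zeta)^p\}$. Expanding $P$ around $\bu$ therefore gives
\[
\hat P(\z)=\sum_{\mathbf p}\frac{\partial^{\mathbf p}P(\bu)}{\mathbf p!}\prod_{i}H_{p_i}(z_i-u_i),
\]
where $\mathbf p$ runs over multi-indices. The products are orthogonal with second moments $\mathbf p!$. Each $\mathbf p$ with $|\mathbf p|=l$ accounts for $l!/\mathbf p!$ coefficients of $P^{(l)}(\bu)$.
\end{proof}

\subsection{Restricted Norms of Multilinear Forms}

To apply Lemma~\ref{lem:unb}, we must bound the Frobenius norm by the restricted norm. The additional logarithm in part (c) below is needed for the sharp rate.

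\begin{lemma}\label{lem:frob}
Let $T$ be a $j$-linear form, $j\ge1$.
\begin{itemize}
\item[(a)] If $\|T\|_{(\infty)}\le1$, then $\|T\|_F^2\le N^{j-1}$.
\item[(b)] If $\|T\|_{(2S)}\le1$, then $\|T\|_F^2\le N^j/S$ in the sparse model and $\|T\|_F^2\le N^j/Q$ in the low-rank model.
\item[(c)] In the sparse model, if $\|T\|_{(2S)}\le1$, $j\ge2$ and $\ell\le S$, then $\|T\|_F^2\lesssim N^j/(S\ell)$.
\end{itemize}
\end{lemma}
\begin{proof}
Fixing $j-1$ indices of $T$ leaves a vector. In case (a), its norm is at most $1$. In case (b), its $S$ largest squared entries, respectively squared singular values, sum to at most $1$. Its squared norm is then at most $N/S$, respectively $D/S=N/Q$. Summing over the fixed indices proves (a) and (b).

For (c), fix $j-2$ indices to obtain a matrix $\mathbf A$. Let $\mathcal J$ be a set of $S$ columns, and let $\mathbf a_i\in\R^S$ be the restriction of the $i$th row to $\mathcal J$. Then $\|\mathbf a_i\|\le1$. For every unit vector $\bv\in\R^S$, fewer than $S$ indices $i$ satisfy $(\mathbf a_i^T\bv)^2>1/S$.

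Let $\mathcal I\triangleq\{i:\|\mathbf a_i\|^2\ge8/\ell\}$, and choose $\bv=\bz/\|\bz\|$ with $\bz$ standard normal. If $\zeta_1^2>\ell/2$ and $\sum_{l\ge2}\zeta_l^2\le2S$, then $v_1^2>\ell/(8S)$. By rotation invariance and Markov's inequality, every $i\in\mathcal I$ satisfies
\[
\Prob\{(\mathbf a_i^T\bv)^2>1/S\}\ge\tfrac12\Prob\{\zeta_1^2>\ell/2\}\gtrsim e^{-\ell/2}.
\]
Summation over $\mathcal I$ gives $|\mathcal I|\lesssim Se^{\ell/2}=eNe^{-\ell/2}\lesssim N/\ell$. Consequently,
\[
\sum_i\|\mathbf a_i\|^2\le|\mathcal I|+8N/\ell\lesssim N/\ell .
\]
The columns can be covered by at most $2N/S$ sets $\mathcal J$, so $\|\mathbf A\|_F^2\lesssim N^2/(S\ell)$. Summing over the $N^{j-2}$ matrices $\mathbf A$ proves (c).
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $G$ be a $j$-linear form on $\R^N$ with independent standard normal coefficients. For every fixed $p\ge1$, we have $(\E\{\|G\|_{(2S)}^p\})^{1/p}\lesssim\sqrt Q$ in both models. Moreover, $\E\{\|G\|_{(\infty)}\}\lesssim\sqrt N$.
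\end{lemma}
\begin{proof}
Let $\varepsilon=1/(3j)$. The unit vectors of $\X_{2S}$ have an $\varepsilon$-net of log-cardinality $\lesssim Q$. In the sparse model, take a net on each support. In the low-rank model, the unit-norm matrices of rank at most $K$ have an $\varepsilon$-net of size at most $(9/\varepsilon)^{(2D+1)K}$ \cite[Lemma~3.1]{CP}. Replacing the arguments of $G$ by net points, one at a time, gives
\[
\|G\|_{(2S)}\le\max_{\text{net}}|G(\bv_1,\dots,\bv_j)|+\sqrt2\,j\varepsilon\|G\|_{(2S)}.
\]
Hence $\|G\|_{(2S)}$ is at most twice the largest modulus of $e^{O(Q)}$ standard normal variables. This proves the first claim. The second is the case $S=N$ of the sparse model.
\end{proof}

\section{The RKHS Approach to Smooth Functionals}\label{sec:approach}

In this section, either model is allowed and $K\in\{2S,\infty\}$.

\subsection{Reduction to Multilinear Forms}

Let $\z,\z'$ be independent with distribution $\mathcal N(\bu,\mathbf I)$, where $\bu\in\X_{2S}$, and put
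\[
w\triangleq1+\|\bu\|/\sqrt Q .
\]
We call a number $\psi_j$ \emph{achievable} for degree $j$ if the following holds. For every symmetric $j$-linear form $T$ with $\|T\|_{(K)}\le1$, there is an estimator $\hat T(\z,\z')$ of $T[\bu]$, depending measurably on $T$, whose RMSE is $\lesssim\psi_jw^j$ for all $\bu\in\X_{2S}$. The zero estimator shows that $Q^{j/2}$ is always achievable.

\begin{theorem}\label{thm:upper}
If $\psi_j$ is achievable for each $j\in[k]$, then $R_K\lesssim\rho^\alpha+\sum_{j\in[k]}\sigma^j\psi_j$. A polynomial $g\in\G_K$ of degree $j_0\le k$ satisfies $R(g)\lesssim\sum_{j\in[j_0]}\sigma^j\psi_j$.
\end{theorem}
\begin{proof}
Let $\tau=\sqrt3\,\sigma$, and draw independent standard normal vectors $\bz_1,\bz_2,\bz_3$ with average $\bar\bz$. The vectors $\y_l=\y+\tau(\bz_l-\bar\bz)$ are jointly Gaussian and uncorrelated. Thus $\y_l=\x+\tau\n_l$ with independent standard normal $\n_l$.

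Let $\hat\x$ be a point of $\B_S$ closest to $\y_1$, and put $\bu=(\x-\hat\x)/\tau\in\X_{2S}$. From $\|\y_1-\hat\x\|\le\|\y_1-\x\|$ we get $\|\bu\|\le2\|\n_1\|_{(2S)}$. By Lemma~\ref{lem:gauss}, every fixed moment of $w$ is bounded.

The segment from $\hat\x$ to $\x$ lies in $\B_{2S}$. With $T_j=g^{(j)}(\hat\x)$, Taylor's formula yields
\[
\Big|g(\x)-g(\hat\x)-\sum_{j\in[k]}\frac{\tau^j}{j!}T_j[\bu]\Big|\le(\tau\|\bu\|)^\alpha\lesssim\rho^\alpha w^\alpha .
\]
Given $\y_1$, the vectors $\z=(\y_2-\hat\x)/\tau$ and $\z'=(\y_3-\hat\x)/\tau$ are independent and $\mathcal N(\bu,\mathbf I)$. We use the estimator
\[
\hat g=g(\hat\x)+\sum_{j\in[k]}\frac{\tau^j}{j!}\hat T_j(\z,\z').
\]
Conditioning on $\y_1$ and applying the triangle inequality proves the first claim. For a polynomial of degree $j_0\le k$, the remainder and the forms $T_j$ with $j>j_0$ vanish, and we omit the corresponding terms.
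\end{proof}

\subsection{Lower Bounds on the Risk}\label{sec:lower}

We start with a standard consequence of \eqref{eq:kernel}.

\begin{lemma}\label{lem:two}
Let $\x,\x'$ be independent draws from a prior on $\B_S$ with $\E\{\exp(\x^T\x'/\sigma^2)\}\le e^2$. If $g(\mathbf 0)=0$ and $g(\x)=\delta>0$ almost surely, then $R(g)\ge\delta/(1+e)$. In particular, $R(g)\gtrsim\sigma$ for $g(\x)=x_1$.
\end{lemma}
\begin{proof}
Let $\hat g$ have worst-case RMSE $r$. Its mean under the mixture is at least $\delta-r$. By the Cauchy--Schwarz inequality under $\x=\mathbf 0$ and \eqref{eq:kernel}, this mean is at most $er$. For the last claim, use the point mass at $\sigma$ times the first coordinate vector.
\end{proof}

Lemma~\ref{lem:two} requires the mixture to be close to pure noise. This is too restrictive here, because a signal whose energy is much larger than $\sigma^2\sqrt N$ is detected by the statistic $\|\y\|^2$. The next result applies even when the presence of the signal is obvious.

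\begin{theorem}\label{thm:plant}
Let $j\ge2$. Let $\bv,\bv'$ be independent, identically distributed unit vectors in $\X_S$ that are supported on a fixed set $\mathcal I\subseteq[N]$, and put $q=\bv^T\bv'$. Suppose that $a,b,t>0$ satisfy $\sigma a\le1$ and
\begin{equation}\label{eq:cond}
b^2t^j\le10^{-3},\qquad
\E\big\{\exp(a^2|q|+b^2|q|^j)\,1_{\{|q|>t\}}\big\}\le10^{-5}.
\end{equation}
Let $G$ be a $j$-linear form whose coefficients are independent standard normal on $\mathcal I^j$ and zero elsewhere, and let $\Gamma\ge\max\{a,b,\E\{\|G\|_{(K)}\}\}$. Then there is a polynomial $g\in\G_K$ of degree at most $j$ with
\[
R(g)\gtrsim(\sigma a)^j\,b/\Gamma .
\]
\end{theorem}
\begin{proof}
If $b<4$, the right-hand side is at most $4\sigma$, and Lemma~\ref{lem:two} applies. Assume $b\ge4$. Let $s$ be a uniform random sign, take $s,\bv,G,\n$ independent, and define
\[
\x=\sigma a\bv,\qquad\y=\x+\sigma\n,\qquad W=G+sb\,\bv^{\otimes j}.
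\]

\emph{Step 1: The sign $s$ cannot be recovered from $(\y,W)$.}
Let $\bar\Lambda(\y)$ be the prior mean of $\Lambda_{a\bv}(\y/\sigma)$. It is the density of $\y$ with respect to pure noise, so the event $\mathcal A=\{\bar\Lambda(\y)\ge0.01\}$ has probability at least $0.99$.

Given $\y$ and $s$, the law of $W$ is a Gaussian mixture whose prior is induced by the posterior of $\bv$. By \eqref{eq:kernel}, its $\chi^2$-divergence from the law of $G$ is
\[
\chi^2(\y)=\E\big\{\exp\big(b^2(\bv_1^T\bv_2)^j\big)-1\,\big|\,\y\big\},
\]
where $\bv_1,\bv_2$ are conditionally independent draws from the posterior. The triple $(\y,\bv_1,\bv_2)$ has density $\Lambda_{a\bv_1}\Lambda_{a\bv_2}/\bar\Lambda$ with respect to the product of the pure noise law and two copies of the prior. On $\mathcal A$, this density is at most $100\,\Lambda_{a\bv_1}\Lambda_{a\bv_2}$. We use this bound where $|\bv_1^T\bv_2|>t$ and integrate over $\y$ by a second application of \eqref{eq:kernel}. This gives
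\[
\E\{1_{\mathcal A}\,\chi^2(\y)\}\le e^{b^2t^j}-1+100\,\E\big\{e^{a^2q+b^2|q|^j}1_{\{|q|>t\}}\big\}\le0.0025 .
\]
For either value of $s$, the total variation distance between the laws of $(\y,W)$ and $(\y,G)$ is therefore at most $0.01+\frac12\sqrt{0.0025}=0.035$. Hence every rule that guesses $s$ from $(\y,W)$ errs with probability at least $0.46$.

\emph{Step 2: The form $W$ defines a member of $\G_K$.}
By Markov's inequality, $\|W\|_{(K)}\le11\Gamma$ with probability at least $0.9$. We call such a $W$ admissible and put
\[
g_W(\cdot)\triangleq\frac{W[\,\cdot\,]}{33\,j\,j!\,\Gamma}.
\]
The $l$th derivative of $W[\,\cdot\,]$ at a point $\x_1\in\B_K$ is a sum of at most $j!$ forms, each obtained by inserting $\x_1$ into $j-l$ arguments of $W$. Its norm is thus at most $j!\|W\|_{(K)}$. Replacing $\x_1$ by $\x_2\in\B_K$, one argument at a time, changes it by at most $\sqrt2\,j\,j!\|W\|_{(K)}\|\x_1-\x_2\|$. Since $\|\x_1-\x_2\|\le2\|\x_1-\x_2\|^{\alpha-k}$, we obtain $g_W\in\G_K$.

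\emph{Step 3: Good estimators would recover $s$.}
With $\delta=(\sigma a)^j/(33\,j\,j!\,\Gamma)$, we have
\[
g_W(\x)=\delta\,(sb+G[\bv]).
\]
The variable $G[\bv]$ is standard normal, so $|G[\bv]|\ge b/2$ has probability below $0.05$.

Suppose that $R(g_W)<\delta b/20$ for every admissible $W$. The admissible forms constitute a compact set. By using a finite net of it, we can assign estimators $\hat g_W$ measurably in $W$ such that each has worst-case RMSE at most $\delta b/10$. Since $\n$ is independent of $(W,\x)$, Chebyshev's inequality bounds the conditional probability of $|\hat g_W(\y)-g_W(\x)|\ge\delta b/2$ by $0.04$. Guessing $s$ by the sign of $\hat g_W(\y)$, and arbitrarily if $W$ is not admissible, then errs with probability at most $0.1+0.05+0.04$. This contradicts Step~1.
\end{proof}

The remaining term of the rate does not come from polynomials. It is provided by

\begin{theorem}\label{thm:bump}
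In both models, $R_{2S}\ge R_\infty\gtrsim\rho^\alpha$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:bump}.
\end{proof}

\section{The Sparse Model}\label{sec:sparse}

\subsection{Main Result}\label{sec:main}

Let us define
\begin{equation}\label{eq:psi}
\nu_1\triangleq\frac N{S^2},\qquad
\nu_j\triangleq\frac{N}{S\,(S\ell)^{1/j}}\quad(j\ge2),\qquad
\psi_j\triangleq\big[S\log(1+\nu_j)\big]^{j/2}.
\end{equation}

\begin{theorem}\label{thm:sparse}
Consider the sparse model. For all $\alpha>1$, $S\in[N]$ and $\sigma>0$ with $\sigma^2S\log(eN/S)\le1$,
\begin{equation}\label{eq:main}
R_{2S}\asymp\big[\sigma^2S\log(eN/S)\big]^{\alpha/2}+\sum_{1\le j<\alpha}\big[\sigma^2S\log(1+\nu_j)\big]^{j/2},
\end{equation}
with constants that depend only on $\alpha$. For $j_0\in[k]$, the supremum of $R(g)$ over the polynomials $g\in\G_{2S}$ of degree at most $j_0$ is of the order $\sum_{j\in[j_0]}\sigma^j\psi_j$.
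\end{theorem}
\begin{proof}
The upper bounds follow from Theorem~\ref{thm:upper} and Lemma~\ref{lem:ach} below. The lower bounds follow from Theorem~\ref{thm:bump} and Lemma~\ref{lem:low} below.
\end{proof}

Note that the $j$th summand changes its form at $\nu_j=1$. Up to a logarithm, this is at $S=N^{j/(j+1)}$. For larger $S$, unbiased estimation of the $j$th Taylor term attains the rate. For polynomially smaller $S$, it is enough to drop this term. Between these regimes, thresholding is used. The summand $j=1$ is the rate found in \cite{CCT17} for the sum of the entries, after normalization.

\subsection{Estimators for Multilinear Forms}

\begin{lemma}\label{lem:ach}
For $K=2S$ and every $j\ge1$, the number $\psi_j$ in \eqref{eq:psi} is achievable.
\end{lemma}
\begin{proof}
Given a threshold $t\ge0$, let $\mathcal D=\{i:|z_i|\ge t\}$. We apply Lemma~\ref{lem:unb}, with the second observation $\z'$, to the polynomial
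\[
P(\bu)=T[\bu]-T[\bu_{\mathcal D^c}].
\]
For $l<j$, the form $P^{(l)}(\bu)$ has restricted norm $\lesssim\|\bu\|^{j-l}$. By Lemma~\ref{lem:frob}(b), $\|\bu\|^2\le w^2S\ell$ and $S\ell\le N$, these derivatives contribute
\begin{equation}\label{eq:lowerorder}
\sum_{l=1}^{j-1}\|P^{(l)}(\bu)\|_F^2\lesssim\sum_{l=1}^{j-1}\|\bu\|^{2(j-l)}\frac{N^l}S\lesssim w^{2j}\ell N^{j-1}
\end{equation}
to the conditional variance. The form $P^{(j)}$ consists of those coefficients of $j!\,T$ that have an index in $\mathcal D$. If $j=1$ or $\ell\le S$, parts (b) and (c) of Lemma~\ref{lem:frob} give
\begin{equation}\label{eq:top}
\|T\|_F^2\lesssim(S\nu_j)^j .
\end{equation}

\emph{Case I: $\nu_j\le1$.} If $j\ge2$, then $\ell\le N/S\le(S\ell)^{1/2}$, so $\ell\le S$. Hence \eqref{eq:top} holds for every $j$. Take $t=0$, so that the estimator is unbiased. Since $\ell^2\lesssim N/S$, we have $\ell N^{j-1}\lesssim N^j/(S\ell)\le(S\nu_j)^j$. The variance is therefore $\lesssim w^{2j}(S\nu_j)^j\asymp w^{2j}\psi_j^2$.

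\emph{Case II: $\nu_j>1$ and $\ell N^{j-1}\le S^j$.} Again $\ell\le S$. Take $t^2=2j\log\nu_j$. An index outside $\supp(\bu)$ belongs to $\mathcal D$ with probability at most $2\nu_j^{-j}$. Since $|\supp(\bu)|\le2S$, the squared coefficients of $T$ whose first index lies in $\supp(\bu)$ sum to at most $N^{j-1}$. By symmetry and \eqref{eq:top},
\[
\E\{\|P^{(j)}\|_F^2\}\lesssim\nu_j^{-j}(S\nu_j)^j+N^{j-1}\lesssim S^j .
\]
The terms in \eqref{eq:lowerorder} are $\lesssim w^{2j}S^j$. The conditional bias is at most $\|\bu_{\mathcal D^c}\|^j$. For $i\notin\mathcal D$ we have $|u_i|\le t+|z_i-u_i|$, and thus
\[
\|\bu_{\mathcal D^c}\|\le t\sqrt{2S}+\|(\z-\bu)_{\supp(\bu)}\| .
\]
The mean squared bias is $\lesssim[S(1+t^2)]^j\lesssim\psi_j^2$. Since also $S^j\lesssim\psi_j^2$, the claim follows.

\emph{Case III: $\nu_j>1$ and $\ell N^{j-1}>S^j$.} Here
\[
\nu_j^j\ge\frac{N^j}{S^{j+1}\ell}>\frac N{S\ell^2}=\frac{e^{\ell-1}}{\ell^2}.
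\]
Together with $\nu_j>1$, this gives $\log(1+\nu_j)\gtrsim\ell$. Hence $\psi_j\gtrsim Q^{j/2}$, and the zero estimator suffices.
\end{proof}

\subsection{Lower Bounds for Multilinear Forms}

We first verify the conditions of Theorem~\ref{thm:plant} for block priors.

\begin{lemma}\label{lem:block}
Let $j\ge2$, $SL\le N$, $\lambda=\log(eL)$, $0<\mu^2\le\lambda/2$ and $p=e^{\mu^2}/L$. There is a constant $c_j>0$ such that \eqref{eq:cond} holds for $\bv$ uniform on $\mathcal V_{S,L}$ with
\[
a^2=\mu^2S,\qquad b^2=c_j\min\{S\lambda,\ p^{-j}\},\qquad t=e^{31}p .
\]
\end{lemma}
\begin{proof}
The first condition holds for $c_j=10^{-3}e^{-31j}$. Let $M$ count the blocks in which $\bv$ and $\bv'$ use the same coordinate. Then $|q|\le M/S$, and $M$ is binomial with parameters $S$ and $1/L$.

Consider an integer $r\in[S]$ with $\theta\triangleq r/S>t$, and put $h\triangleq\log(\theta/(ep))\ge30$. We have
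\[
\Prob\{M=r\}\,e^{\mu^2r}\le(epS/r)^r=e^{-rh}.
\]
From $p\le\sqrt{e/L}$ we obtain
\[
\lambda\le2+2\log(1/p)=4+2\log(1/\theta)+2h .
\]
Thus $\theta\lambda\le5+2h\le3h$. Since $j\ge2$, it follows that $b^2\theta^j\le c_jr\theta\lambda\le rh/2$. The expectation in \eqref{eq:cond} is therefore at most $\sum_{r\ge1}e^{-15r}<10^{-5}$.
\end{proof}

\begin{lemma}\label{lem:low}
For every $j\ge1$, there is a polynomial $g\in\G_{2S}$ of degree at most $j$ with $R(g)\gtrsim\sigma^j\psi_j$.
\end{lemma}
\begin{proof}
Let $L=\lfloor N/S\rfloor\ge N/(2S)$. Then $\lambda=\log(eL)$ satisfies $\ell/2\le\lambda\le\ell$.

For $j=1$, we argue as in \cite{CCT17}. Let $g(\x)=\sum_ix_i/\sqrt{2S}$ and $\mu^2=\log(1+\nu_1)\le\ell$. Place one entry $\sigma\mu$ uniformly at random in each of $S$ blocks of size $L$. Then $\|\x\|\le\rho\le1$ and
\[
\E\{\exp(\x^T\x'/\sigma^2)\}=(1+\nu_1/L)^S\le e^2 .
\]
Since $g(\x)=\sigma\psi_1/\sqrt2$, Lemma~\ref{lem:two} gives the claim.

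For $j\ge2$, we use Lemma~\ref{lem:block} with $\mu^2=\frac14\max\{1,\log\nu_j\}\le\ell/4\le\lambda/2$. Then $\sigma a\le\rho\le1$ and
\[
\frac1p\gtrsim\frac{N/S}{\max\{1,\nu_j\}}=(S\ell)^{1/j}\min\{1,\nu_j\}.
\]
Hence $b^2\gtrsim S\ell\min\{1,\nu_j\}^j$. By Lemma~\ref{lem:gauss}, Theorem~\ref{thm:plant} applies with $\mathcal I=[N]$ and $\Gamma\asymp\sqrt{S\ell}$. It gives
\[
R(g)\gtrsim\sigma^j\big[S\mu^2\min\{1,\nu_j\}\big]^{j/2}\asymp\sigma^j\psi_j .\qedhere
\]
\end{proof}

\subsection{Globally Smooth Functionals}\label{sec:global}

In the global class, linear functionals have risk at most $\sigma$. One might then expect that quadratic functionals are the only obstruction besides $\rho^\alpha$. This is false, as the next result and the example in Section~\ref{sec:compare} show.

\begin{theorem}\label{thm:global}
In the sparse model with $\rho\le1$,
\begin{align}
R_\infty&\gtrsim\rho^\alpha+\sigma+\sigma^2\min\{S,\sqrt N\}+\sum_{j=3}^k\sigma^j\min\{N,S^{1+1/j}\}^{(j-1)/2},\label{eq:gl}\\
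R_\infty&\lesssim\rho^\alpha+\sum_{j=1}^k\sigma^j\min\{N^{j-1},(S\ell)^j\}^{1/2}.\label{eq:gu}
\end{align}
If $j\in[k]$ and $\sigma^{-2}\le N\le S^{1+1/j}$, then the supremum of $R(g)$ over the polynomials $g\in\G_\infty$ of degree at most $j$ is of the order $\sigma^jN^{(j-1)/2}$.
\end{theorem}
\begin{proof}
Let $\|T\|_{(\infty)}\le1$. By Lemma~\ref{lem:unb} and Lemma~\ref{lem:frob}(a), the unbiased estimator of $T[\bu]$ has variance
\[
\lesssim\sum_{l\in[j]}\|\bu\|^{2(j-l)}N^{l-1}\lesssim w^{2j}N^{j-1}.
\]
Thus $N^{(j-1)/2}$ is achievable, as is $Q^{j/2}$, and Theorem~\ref{thm:upper} yields \eqref{eq:gu}.

The first two terms in \eqref{eq:gl} are due to Theorem~\ref{thm:bump} and Lemma~\ref{lem:two}. For the third, let $g(\x)=\|\x\|^2/4$, $L=\lfloor N/S\rfloor$ and $\mu^2=\min\{1,\sqrt N/S\}$. Take $\x=\sigma\mu\sqrt S\,\bv$ with $\bv$ uniform on $\mathcal V_{S,L}$. Then
\[
\E\{\exp(\x^T\x'/\sigma^2)\}=\big(1+(\cosh\mu^2-1)/L\big)^S\le\exp(S\mu^4/L)\le e^2,
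\]
and Lemma~\ref{lem:two} applies with $\delta=\sigma^2\mu^2S/4$.

For $j\ge2$, use Lemma~\ref{lem:block} with $L=\lfloor\min\{N/S,S^{1/j}\}\rfloor$ and $\mu^2=1/4$. Then $b^2\asymp L^j\le S$. Let $\mathcal I$ be the union of the blocks. By Lemma~\ref{lem:gauss} in dimension $SL$, we may take $\Gamma\asymp\sqrt{SL}$. Theorem~\ref{thm:plant} gives a polynomial of degree at most $j$ with $R(g)\gtrsim\sigma^j(SL)^{(j-1)/2}$. This completes the proof of \eqref{eq:gl}.

For the last claim, note that $\sigma^lN^{(l-1)/2}$ is nondecreasing in $l$ when $N\ge\sigma^{-2}$. The polynomial part of Theorem~\ref{thm:upper} then matches the lower bounds just obtained.
\end{proof}

For $\alpha\le3$, the bounds \eqref{eq:gl} and \eqref{eq:gu} differ by at most a factor of order $\ell$. For $\alpha>3$, their ratio is $\lesssim S^{1/6}\ell^{k/2}$, and we do not determine $R_\infty$ in general.

\subsection{Comparison of the Rates}\label{sec:compare}

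The structure of \eqref{eq:main} is easiest to see on a polynomial scale.

\begin{corollary}\label{cor:exp}
Let $\sigma^2=1/n$, $S\asymp n^{\beta}$ and $N\asymp n^{\gamma}$, where $0<\beta<\min\{1,\gamma\}$. As $n\to\infty$, we have $R_{2S}=n^{-\kappa/2+o(1)}$ with
\[
\kappa=\min\Big\{\alpha(1-\beta),\ \min_{j\in[k]}\max\{j(1-\beta),\ \beta-j(\gamma-1)\}\Big\}.
\]
\end{corollary}
\begin{proof}
Up to powers of $\log n$, we have $\sigma^{2j}\psi_j^2=\min\{(S/n)^j,(N/n)^j/S\}$.
\end{proof}

There are two regimes. If $\gamma\le1$, the inner minimum is attained at $j=1$, so linear functionals are the hardest polynomials. If $\gamma>1$, it is attained at the degree in $[k]$ just below or just above
\[
j_*=\frac{\beta}{\gamma-\beta}\approx\frac{\log S}{\log(N/S)} .
\]
Every degree is the hardest one for suitable $\alpha,\beta,\gamma$. Moreover, raising $\alpha$ beyond $\lceil j_*\rceil$ does not improve the exponent. This saturation has no counterpart in \eqref{eq:dense}, where smoothness helps until the parametric rate is reached.

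As an example, let $S=n^{0.9}$, $N=n^{1.2}$ and $\alpha>10$, so that $\rho^\alpha=o(n^{-1/2})$. By Theorems~\ref{thm:sparse} and~\ref{thm:global}, the largest risks among polynomials are, up to logarithms, as follows.
\begin{center}
\begin{tabular}{l|ccc}
 & degree $1$ & degree $2$ & degree $3$\\ \hline
restricted class & $n^{-0.35}$ & $n^{-0.25}$ & $n^{-0.15}$\\
global class & $n^{-0.5}$ & $n^{-0.4}$ & $n^{-0.3}$
\end{tabular}
\end{center}
In both classes, some cubic polynomial is harder than all quadratic ones by a factor of about $n^{0.1}$.

\section{The Low-Rank Model}\label{sec:rank}

We now turn to matrices, for which $N=D^2$ and $Q=SD$. No thresholding is required, and the rate contains no logarithms. The role of Lemma~\ref{lem:block} is taken by

\begin{lemma}\label{lem:haar}
Let $\mathbf U,\mathbf V$ be independent and uniformly distributed on the $D\times S$ matrices with orthonormal columns. Let $\bv=\mathbf U\mathbf V^T/\sqrt S$, and let $q$ be the inner product of $\bv$ with an independent copy. Then $\E\{\exp(Q|q|/6)\}\le2\exp(S^2/6)$.
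\end{lemma}
\begin{proof}
By orthogonal invariance, $Sq$ has the law of $\tr\{\mathbf U_1^T\mathbf V_1\}$, where the subscript selects the first $S$ rows. A standard Gaussian $D\times S$ matrix has the polar decomposition $\mathbf Z=\mathbf U\mathbf P$, with $\mathbf P$ independent of $\mathbf U$ and $\E\{\mathbf P\}=m\mathbf I$ for some $m>0$. We have
\[
\E\{\tr\mathbf P^2\}=SD,\qquad \E\{\tr\mathbf P^4\}=SD(S+D+1)\le3SD^2 .
\]
H\"older's inequality gives $Sm\ge(SD)^{3/2}/(3SD^2)^{1/2}$, i.e., $m^2\ge D/3$.

Now $\mathbf U=\E\{\mathbf Z\mid\mathbf U\}/m$, and likewise $\mathbf V=\E\{\mathbf Z'\mid\mathbf V\}/m$ with an independent $\mathbf Z'$. Put $c=D/(6m^2)\le1/2$. By Jensen's inequality,
\[
\E\{e^{Qq/6}\}\le\E\big\{e^{c\tr\{\mathbf Z_1^T\mathbf Z_1'\}}\big\}=(1-c^2)^{-S^2/2}\le e^{S^2/6}.
\]
The claim follows because $q$ is symmetric.
\end{proof}

\begin{theorem}\label{thm:rank}
Consider the low-rank model. For all $\alpha>1$, $S\in[D]$ and $\sigma>0$ with $\sigma^2SD\le1$,
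\[
R_{2S}\asymp(\sigma^2SD)^{\alpha/2}+\sum_{1\le j<\alpha}\sigma^j\min\Big\{\frac{D^j}{\sqrt{SD}},\ (SD)^{j/2}\Big\},
\]
with constants that depend only on $\alpha$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:unb} and Lemma~\ref{lem:frob}(b), the unbiased estimator of $T[\bu]$ has variance
\[
\lesssim\sum_{l\in[j]}\|\bu\|^{2(j-l)}N^l/Q\lesssim w^{2j}N^j/Q .
\]
Hence $D^j/\sqrt Q$ is achievable, as is $Q^{j/2}$. The upper bound follows from Theorem~\ref{thm:upper}.

In the lower bound, the first term is given by Theorem~\ref{thm:bump}. For $j=1$, let $g(\x)=\tr\{\x\}/\sqrt{2S}$ and $\x=\frac12\sigma\sqrt D\,\mathbf r\mathbf r^T$, with $\mathbf r$ uniform on $\{\pm D^{-1/2}\}^D$. The even moments of $\sqrt D\,\mathbf r^T\mathbf r'$ are at most those of a standard normal variable, so
\[
\E\{\exp(\x^T\x'/\sigma^2)\}=\E\{\exp(D(\mathbf r^T\mathbf r')^2/4)\}\le\sqrt2 .
\]
Lemma~\ref{lem:two} gives $R(g)\gtrsim\sigma\sqrt{D/S}$, which is the summand $j=1$.

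For $j\ge2$, take $\bv$ from Lemma~\ref{lem:haar} and
\[
a^2=Q/24,\qquad t=200\,S/D,\qquad b^2=\min\{Q/24,\ 10^{-3}t^{-j}\}.
\]
Since $|q|\le1$, the expectation in \eqref{eq:cond} is at most
\[
e^{-Qt/12}\,\E\{e^{Q|q|/6}\}\le2e^{-16S^2}<10^{-5}.
\]
Theorem~\ref{thm:plant} applies with $\mathcal I=[N]$ and $\Gamma\asymp\sqrt Q$. It yields
\[
R_{2S}\gtrsim\sigma^jQ^{(j-1)/2}\min\{Q,(D/S)^j\}^{1/2},
\]
which is the $j$th summand.
\end{proof}

The two expressions in the $j$th minimum are equal at $S=D^{(j-1)/(j+1)}$. For quadratic forms, the elbow is thus at rank $D^{1/3}$, and for cubic forms at rank $D^{1/2}$.

\section{Conclusion and Outlook}

We determined, up to constants, the minimax risk for the restricted H\"older class over sparse vectors and over low-rank matrices. In both models, the risk is the sum of a Taylor remainder and of one term for each degree below the smoothness. Each of these terms has its own elbow, and any of them can dominate. The upper bounds rest on a comparison of the RKHS norm of a form with its restricted norm. The lower bounds rest on a random form into which the parameter is planted.

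The following questions remain open.
\begin{itemize}
\item \textbf{Global smoothness.} For $\alpha>3$, the bounds \eqref{eq:gl} and \eqref{eq:gu} do not match. The first unresolved case is that of cubic forms with $S^{4/3}\ll N\ll S^2$.
\item \textbf{Explicit hard functionals.} Theorem~\ref{thm:plant} is an existence result. It would be useful to have explicit forms of degree three and higher that attain the rates.
\item \textbf{Adaptation.} Our estimators use $S$ and $\sigma$. We have not determined the price of not knowing them.
\item \textbf{Compressed observations.} With fewer than $N$ fixed linear measurements, Lemma~\ref{lem:unb} no longer provides an unbiased estimator for every polynomial, and the rates may differ.
\end{itemize}

\appendix
\section{Proof of Theorem~\ref{thm:bump}}\label{app:bump}

We adapt the argument of \cite{Nem,KZ}. If $Q$ is bounded by an absolute constant, then $\rho^\alpha\le\rho\lesssim\sigma$, and Lemma~\ref{lem:two} suffices. We may therefore assume that $Q$ is large.

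By the Gilbert--Varshamov bound, there is an absolute constant $c>0$ with the following property. For every length $s$ and alphabet size $2L$, there are at least $(2L)^{cs}$ words whose pairwise Hamming distances are at least $s/4$. In the sparse model, we apply this to $\mathcal V_{S,L}$ with $L=\lfloor N/S\rfloor$. In the low-rank model, we apply it to $\mathcal V_{Q,1}$, placed on the first $S$ rows. In both cases we obtain a set $\mathcal C\subseteq\X_S$ of unit vectors with pairwise distances at least $1/\sqrt2$ and $\log|\mathcal C|\ge c_1Q$, where $0<c_1\le1$ is absolute.

Let $\eta=\sqrt{c_1}\,\rho/2\le1$, and let $\x=\eta\bv$ with $\bv$ uniform on $\mathcal C$. The mutual information between $\bv$ and $\y$ is at most $\eta^2/(2\sigma^2)=c_1Q/8$. By Fano's inequality, every decoder of $\bv$ errs with probability at least $1/2$.

Fix a smooth function $\phi$ with $\phi(0)=1$ that vanishes on $[1/9,\infty)$. For $\omega\in\{\pm1\}^{\mathcal C}$, define
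\[
g_\omega(\x)=c_2\,\eta^\alpha\sum_{\bv\in\mathcal C}\omega_{\bv}\,\phi\big(\|\x/\eta-\bv\|^2\big).
\]
The summands have disjoint supports. For $l\le k+1$, the $l$th derivative of $g_\omega$ therefore has norm $\lesssim c_2\eta^{\alpha-l}$, independently of $N$. In particular,
\[
\|g_\omega^{(k)}(\x)-g_\omega^{(k)}(\x')\|_{(\infty)}\lesssim c_2\,\eta^{\alpha-k}\min\{1,\|\x-\x'\|/\eta\}\le c_2\|\x-\x'\|^{\alpha-k}.
\]
Hence $g_\omega\in\G_\infty$ for a small $c_2>0$ that depends only on $\alpha$.

Suppose that $R_\infty<c_2\eta^\alpha/4$. For each $\omega$, there is then an estimator whose sign differs from $\omega_{\bv}$ with probability below $1/16$ when $\x=\eta\bv$. By Markov's inequality, with probability above $3/4$, fewer than a quarter of these signs are wrong. For $\bv\ne\bv'$, the signs $\omega_{\bv}$ and $\omega_{\bv'}$ differ for exactly half of all $\omega$. Choosing the element of $\mathcal C$ that agrees with the most estimated signs thus recovers $\bv$ with probability above $3/4$. This contradicts Fano's inequality, and we conclude that $R_\infty\ge c_2\eta^\alpha/4\asymp\rho^\alpha$. \qed

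\begin{thebibliography}{99}
\bibitem{KZ} V. Koltchinskii and M. Zhilova, ``Efficient estimation of smooth functionals in Gaussian shift models,'' \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, vol.~57, 2021. arXiv:1810.02767.
\bibitem{CCT17} O. Collier, L. Comminges, and A.~B. Tsybakov, ``Minimax estimation of linear and quadratic functionals on sparsity classes,'' \emph{Ann. Statist.}, vol.~45, 2017. arXiv:1502.00665.
\bibitem{INK} I.~A. Ibragimov, A.~S. Nemirovski, and R.~Z. Khasminskii, ``Some problems on nonparametric estimation in Gaussian white noise,'' \emph{Theory Probab. Appl.}, vol.~31, 1987.
\bibitem{Nem} A. Nemirovski, ``Topics in non-parametric statistics,'' in \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1998)}, Lecture Notes in Math. 1738. Springer, 2000.
\bibitem{KL} V. Koltchinskii and M. Li, ``Functional estimation in high-dimensional and infinite-dimensional models,'' arXiv:2310.16129.
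\bibitem{ZLZ} F. Zhou, P. Li, and C.-H. Zhang, ``High-order statistical functional expansion and its application to some nonsmooth problems,'' arXiv:2112.15591.
\bibitem{CL04} T.~T. Cai and M.~G. Low, ``Minimax estimation of linear functionals over nonconvex parameter spaces,'' \emph{Ann. Statist.}, vol.~32, 2004.
\bibitem{CL05} T.~T. Cai and M.~G. Low, ``Nonquadratic estimators of a quadratic functional,'' \emph{Ann. Statist.}, vol.~33, 2005.
\bibitem{CCT20} O. Collier, L. Comminges, and A.~B. Tsybakov, ``On estimation of nonsmooth functionals of sparse normal means,'' \emph{Bernoulli}, vol.~26, 2020. arXiv:1805.10791.
\bibitem{CC} O. Collier and L. Comminges, ``Minimax optimal estimators for general additive functional estimation,'' arXiv:1908.11070.
\bibitem{FWZ} J. Fan, H. Weng, and Y. Zhou, ``Optimal estimation of functionals of high-dimensional mean and covariance matrix,'' arXiv:1908.07460.
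\bibitem{Parzen} E. Parzen, ``Statistical inference on time series by Hilbert space methods, I,'' Tech. Rep. 23, Stanford University, 1959.
\bibitem{Jung} A. Jung, ``An RKHS approach to estimation with sparsity constraints,'' Ph.D. dissertation, Technische Universit\"at Wien, 2011.
\bibitem{ANW} A. Agarwal, S. Negahban, and M.~J. Wainwright, ``Fast global convergence of gradient methods for high-dimensional statistical recovery,'' \emph{Ann. Statist.}, vol.~40, 2012.
\bibitem{AC} D. Achlioptas and A. Coja-Oghlan, ``Algorithmic barriers from phase transitions,'' in \emph{Proc. IEEE FOCS}, 2008.
\bibitem{MRZ} A. Montanari, D. Reichman, and O. Zeitouni, ``On the limitation of spectral methods: From the Gaussian hidden clique problem to rank-one perturbations of Gaussian tensors,'' in \emph{Proc. NIPS}, 2015.
\bibitem{CP} E.~J. Cand\`es and Y. Plan, ``Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
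\end{thebibliography}
\end{document}
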